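# Sigmoid-VR: Optimal Finite-Sum Minimization with Unknown Smoothness Constants

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the minimization of a $\mu$-strongly convex sum of $n$ smooth convex functions whose smoothness constants $L_1,\dots,L_n$ are not given. The fastest methods sample the summands with probabilities computed from these constants, and work on adaptive importance sampling has sought the same complexity with learned probabilities. We show that this is impossible in general, and we determine the cost of learning. Let $\ell=\log(1/\epsilon)$ and $c_i=\ell\sqrt{L_i/\mu}$, and let $h$ be the largest integer such that $h$ of the $c_i$ are at least $h$. Up to factors polylogarithmic in $n$ alone, the optimal number of gradient queries for relative accuracy $\epsilon$ is
$$n\ell+\sum_i c_i+nh .$$
The last term is the price of not knowing the constants. In terms of $\kappa=\sum_iL_i/\mu$, the complexity is $(n+\sqrt{n\kappa})\ell+n\kappa^{1/3}\ell^{2/3}$. The lower bound applies to all randomized algorithms in high dimension. The upper bound is attained by Sigmoid-VR, which parallels an idea from adaptive Neyman allocation: a change of variables makes a Bregman divergence cancel the variance of inverse probability weighting globally, without clipping.

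## 1 Introduction

Many estimation problems reduce to minimizing a sum $F=f_1+\dots+f_n$ of convex losses. Variance-reduced methods examine one summand at a time, and they gain the most when they examine the stiff summands most often. If the smoothness constants are known, accelerated methods with importance sampling need about $(n+\sqrt{n\kappa})\ell$ gradient queries (Allen-Zhu, 2017; Lan and Zhou, 2018). Full-gradient acceleration needs $n\sqrt\kappa\,\ell$.

The constants are easy to compute for generalized linear models, but not when a summand is a structured loss or the objective of a remote client. This paper asks what happens without them. Can a method learn its sampling probabilities from its own queries and still attain the importance sampling rate? If not, what rate can it attain? We know of no earlier worst-case guarantee in terms of $\kappa$ that beats full-gradient acceleration, and of no lower bound beyond the one for known constants.

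Our approach has a parallel in the design of experiments. Chen, Ge, Qian and Harshaw (2025) learn treatment probabilities from inverse probability weighted feedback, whose variance explodes as a probability approaches zero. In place of clipping, they apply a sigmoid change of variables that makes the losses well-conditioned. They then cancel the inverse probability against a Bregman divergence. Their lower bound on this divergence is *global*: it holds for any two points, however far apart.

A global bound is what our problem needs. The analysis of a random step involves every summand, but the method can check the curvature of only the one it drew. We change variables in each summand so that its curvature passes through a sigmoid whose ceiling is set by its sampling probability. The cancellation then holds for all summands, whatever their true curvature.

We obtain two matching results.

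- **Lower Bound**: For every list of constants $L_i\ge4\mu/n$, a method that is not told which summand has which constant needs $\Omega(nh)$ queries. Up to one logarithm, it also needs the $n\ell+\sum_ic_i$ queries that are necessary when the constants are known.
- **Adaptive Method and Analysis**: Sigmoid-VR receives only $\mu$ and $\epsilon$. Its output is always accurate, and it makes $O((n\ell+\sum_ic_i+nh)\log^4n)$ queries in expectation.

The table shows the consequences, with logarithms in $n$ omitted.

| Setting | Queries | $\kappa=n$, fixed $\epsilon$ |
|---|---|---|
| Known constants | $(n+\sqrt{n\kappa})\ell$ | $n$ |
| Unknown constants, earlier upper bound | $n\sqrt\kappa\,\ell$ | $n^{3/2}$ |
| Unknown constants, our upper and lower bounds | $(n+\sqrt{n\kappa})\ell+n\kappa^{1/3}\ell^{2/3}$ | $n^{4/3}$ |

The quantity $h$ is the h-index of the numbers $c_i$. It is small when a few summands are stiff, however stiff they are. It is also harmless when all summands are alike, because $nh$ is then at most $\sum_ic_i$. Learning is expensive when the stiff summands are numerous but still a small minority.

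### 1.1 Related Work

With known constants, Xiao and Zhang (2014) obtained rates that depend on the average smoothness. Lan and Zhou (2018) and Allen-Zhu (2017) accelerated them. Sampling in proportion to $\sqrt{L_i}$ was used for coordinate descent by Allen-Zhu et al. (2016). Jin, Sidford and Tian (2022) proved the corresponding bound $\widetilde O(n+\sum_i\sqrt{L_i/\mu})$ for general finite sums.

Schmidt, Le Roux and Bach (2017) proposed estimating the constants by line search as a heuristic. Vainsencher, Liu and Zhang (2015) exploit local smoothness. Namkoong et al. (2017), Borsos, Krause and Levy (2018), and El Hanchi and Stephens (2020) treat the choice of probabilities as an online learning problem. Closest in aim are Zhao, Lyu and Kolar (2023), who combine an online sampler with variance-reduced methods in order to match importance sampling without knowing the constants. Guarantees of this type involve the regret of the sampler. Theorem 3.1 shows that some additional term cannot be avoided.

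Woodworth and Srebro (2016) proved tight lower bounds for equal constants, using randomly rotated versions of the chain function of Nesterov (2004). Carmon et al. (2021) hide the links of a chain in random components to study the *maximum* of many functions, and they also find a cube root. Our lower bound uses both devices.

Several parts of our method are classical. The change of variables is that of the Moreau (1965) envelope, and recentering it is the method of multipliers (Rockafellar, 1976). The inner iteration is a primal-dual step in the style of Lan and Zhou (2018) and Jin et al. (2022). The outer loop is an accelerated proximal point method (Monteiro and Svaiter, 2013; Lin, Mairal and Harchaoui, 2015). What is new is their use to make wrong guesses about curvature harmless and detectable, together with the resulting complexity. With Chen et al. we share the principle of global cancellation, but not their update of the probabilities.

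## 2 Finite Sums with Unknown Constants

### 2.1 Oracle Framework

An instance consists of $n\ge2$ *components* $f_i:\mathbb R^d\to\mathbb R$. Let $F=\sum_if_i$ have minimizer $x^*$ and minimum $F^*$. A query $(i,x)$ returns $f_i(x)$ and $\nabla f_i(x)$. An algorithm may be randomized and may query any point. We call $x$ an *$\epsilon$-solution* if
$$F(x)-F^*\le\epsilon\,\{F(0)-F^*\}.$$
We take $\epsilon\le1/e$, so that $\ell\ge1$.

### 2.2 Technical Assumptions

**Assumption 1 (Smooth Components).** Each $f_i$ is convex, and $\nabla f_i$ is $L_i$-Lipschitz.

**Assumption 2 (Strong Convexity).** $F$ is $\mu$-strongly convex.

The algorithm knows $\mu$ but receives no bound on any $L_i$. When the objective is written as an average, $\kappa$ is the usual ratio of average smoothness to strong convexity. The *profile* of an instance is the unordered list $\{L_1,\dots,L_n\}$.

### 2.3 Inverse Probability Weighted Gradients

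Suppose we have stored vectors $y_j$ and want the sum of fresh gradients $\hat y_j$. Draw $i$ with probability $p_i$ and form
$$\sum_jy_j+\frac{\hat y_i-y_i}{p_i}.$$
This is the estimator of Defazio, Bach and Lacoste-Julien (2014). It is also an augmented inverse probability weighted estimator, with the stored vectors as predictions. It is unbiased, and its correction term has second moment $\sum_j\|\hat y_j-y_j\|^2/p_j$. Choosing $p$ is therefore a Neyman allocation problem.

## 3 The Price of Adaptive Sampling

### 3.1 Formulation of the Query Complexity

We call $c_i=\ell\sqrt{L_i/\mu}$ the *workload* of component $i$. Define
$$h=\max\big\{t\in\{0,\dots,n\}:\ \#\{i:c_i\ge t\}\ge t\big\},\qquad \mathcal Q=n\ell+\sum_ic_i+nh .$$
We first show that no algorithm can do much better than $\mathcal Q$, even one that is designed for the profile.

**Theorem 3.1 (Lower Bound).** *There is a universal $a>0$ with the following property. Fix $\epsilon\le e^{-6}$ and a profile with $\min_iL_i\ge4\mu/n$, and let $d$ be sufficiently large. Suppose an algorithm returns an $\epsilon$-solution with probability at least $2/3$ on every instance with this profile. Then on some such instance its expected number of queries is at least*
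$$a\Big\{\frac{n\ell+\sum_ic_i}{\log n}+nh\Big\}.$$
*The first term remains valid if the algorithm is told the constant of each component.*

The proof, in Appendix B, uses a chain of $K$ links that must be discovered in order. Each link sits in a random component and is invisible until its predecessor has been found, so each costs order $n$ queries. The last link matters only if the links are stiff, which requires $K$ components with workload of order $K$. The longest such chain has length of order $h$.

### 3.2 Technical Challenges

A matching algorithm faces two difficulties.

1. **Unobserved curvature**: A line search validates the sampled component only. The expected progress of a step also depends on the other components, whose curvature may be arbitrarily large. Clipping their gradients would bias the estimator.
2. **Preserving momentum**: At least $h$ components may each turn out stiffer than expected, at different times. Each discovery must cost about one pass over the data, so we cannot afford to restart an accelerated method after each one.

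## 4 The Sigmoid-VR Method

### 4.1 Formal Description of the Method

The method keeps an integer $k\ge1$ and integer weights $m_i\ge1$ with $N=\sum_im_i\le2n$. It works with the rescaled components $g_i=f_i/(\mu k^2)$ and samples them with probabilities $p_i=m_i/N$.

The weight $m_i$ is a guess that $g_i$ has curvature at most $m_i^2/2$. To *test* a pair $(u,u')$ for component $i$ is to check that
$$\|\nabla g_i(u)-\nabla g_i(u')\|^2\le\frac{m_i^2}{2}\,\langle\nabla g_i(u)-\nabla g_i(u'),\,u-u'\rangle. \tag{1}$$
A pair that fails is a *witness*. Whenever a witness is found, the subroutine Prox stops at once and reports $i$.

**Algorithm 1 (Sigmoid-VR).** Set $x=v=0$, $k=1$, $\Theta=0$ and all $m_i=1$. While $\Theta<\ell+1$:

1. Put $\theta=1/(k+1)$ and $z=(x+\theta v)/(1+\theta)$. Run Prox with center $z$.
2. If it returns a point $x^+$, set $v\leftarrow(1-\theta)v+\theta x^+-\theta\nabla F(x^+)/\mu$, then $x\leftarrow x^+$ and $\Theta\leftarrow\Theta+\theta$.
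3. If it reports $i$, double $m_i$. If now $\sum_jm_j>2n$, or more than $k\ell$ weights exceed one, double $k$ and reset all weights to one.

Output $x$.

Prox approximately minimizes $\sum_ig_i(x)+\frac12\|x-z\|^2$. It keeps one point per component. For $u=(u_1,\dots,u_n)$, define
$$X(u)=z-\sum_i\nabla g_i(u_i),\qquad \rho(u)^2=\sum_im_i^2\,\|u_i-X(u)\|^2 .$$
If $\rho(u)=0$, then $X(u)$ is the exact minimizer. Let $J=13+\lceil5\log_2n\rceil$, so that $2^J\ge256N^5$.

**Algorithm 2 (Prox).**

1. Set $\bar u=(z,\dots,z)$ and $\rho_0=\rho(\bar u)$.
2. While $\rho(\bar u)>2^{-J}\rho_0$, run an epoch from $\bar u$. If its result $u$ has $\rho(u)\le\rho(\bar u)/2$, replace $\bar u$ by $u$.
3. Query every component at $x^+=X(\bar u)$. For every $i$, test $(x^+,\bar u_i)$ and $(x^+,z)$. Return $x^+$.

An epoch works in the transformed variables $w_i=T_i(u_i)$, where
$$T_i(u)=u+\frac{\nabla g_i(u)-\nabla g_i(\bar u_i)}{m_i^2}.$$
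To *move $u_i$ toward a target* $w^\circ$, repeat the following $J$ times: put $u'=u_i-T_i(u_i)+w^\circ$, query $\nabla g_i(u')$, test $(u_i,u')$, and set $u_i\leftarrow u'$.

**Algorithm 3 (Epoch).** Set $u=\bar u$ and $x=\bar x:=X(\bar u)$. Let $\mathcal C$ be the ball of radius $R=N\rho(\bar u)$ around $\bar x$. Write $w_j=T_j(u_j)$ and $y_j=\nabla g_j(u_j)$. Repeat $3NJ$ times:

1. Let $x'$ be the projection of $(Nx+z-\sum_jy_j)/(N+1)$ onto $\mathcal C$.
2. Draw $i$ with probability $p_i$, and move $u_i$ toward $(m_iw_i+x')/(m_i+1)$.
3. Set $x\leftarrow x'-\dfrac{y_i^{\rm new}-y_i^{\rm old}}{(N+1)p_i}$.

Finally, move every $u_i$ toward $x$, test every pair $(u_i,\bar u_i)$, and return $u$.

Gradients at the current points are stored, so tests cost no extra queries. The method uses $O(nd)$ memory and $O(d)$ amortized arithmetic per query.

### 4.2 Query Guarantee

Our main result matches Theorem 3.1 for all profiles at once.

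**Theorem 4.1.** *Under Assumptions 1–2, Sigmoid-VR returns an $\epsilon$-solution with probability one. Its expected number of queries is $O(\mathcal Q\log^4n)$, with a universal constant.*

Since $\mathcal Q\le n\ell+2n\max_ic_i$, the bound is never worse, up to logarithms, than that of accelerated uniform sampling. Taking the worst profile gives the rate in the table.

**Corollary 4.2.** *Let $\kappa\ge8$, $\epsilon\le e^{-6}$ and $\mathcal Q_\kappa=(n+\sqrt{n\kappa})\ell+n\kappa^{1/3}\ell^{2/3}$. Over all instances with $\sum_iL_i\le\kappa\mu$, in sufficiently high dimension, the optimal expected number of queries is $\Omega(\mathcal Q_\kappa/\log n)$ and $O(\mathcal Q_\kappa\log^4n)$.*

The rest of this section presents the steps of the argument. Complete proofs are in Appendices A and C.

### 4.3 The Sigmoid Transformation

Write $\mathcal B_g(w|w')=g(w)-g(w')-\langle\nabla g(w'),w-w'\rangle$ for the Bregman divergence.

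**Lemma 4.3.** *The map $T_i$ is a bijection. There is a convex, $m_i^2$-smooth function $\tilde g_i$ with $\nabla\tilde g_i(T_i(u))=\nabla g_i(u)$ for all $u$. In particular, for all $w$ and $w'$,*
$$\mathcal B_{\tilde g_i}(w|w')\ge\frac{\|\nabla\tilde g_i(w)-\nabla\tilde g_i(w')\|^2}{2N^2p_i^2}. \tag{2}$$

If $g_i$ has Hessian $H$ at $u$, then $\tilde g_i$ has Hessian $H(I+H/m_i^2)^{-1}$ at $T_i(u)$. So each eigenvalue, measured in units of $m_i^2$, passes through the algebraic sigmoid $s\mapsto s/(1+s)$. The constant $L_i$ does not appear in (2). A wrong guess can only make $T_i$ hard to invert, and the algorithm notices when that happens.

**Lemma 4.4.** *(a) A witness for $i$ implies $c_i>k\ell m_i/\sqrt2$. (b) Moving $u_i$ toward $w^\circ$ either finds a witness or multiplies $\|T_i(u_i)-w^\circ\|$ by at most $2^{-J}$.*

In the analysis of one step, component $j$ contributes a variance of at most $\|\hat y_j-y_j\|^2/(2Np_j)$. Its update also releases $Np_j$ times a Bregman divergence. By (2), the second quantity is at least the first. This cancellation yields the following guarantee.

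**Lemma 4.5.** *An epoch makes at most $7nJ^2$ queries. With probability at least $3/4$, it either finds a witness or returns $u$ with*
$$\sum_im_i^2\,\|T_i(u_i)-X(u)\|^2\le\rho(\bar u)^2/64. \tag{3}$$

### 4.4 Recentering

An epoch solves the transformed problem, which differs from the original one. The tests at its end certify that it has also made progress on the original.

**Lemma 4.6.** *If an epoch returns $u$ satisfying (3), then $\rho(u)\le\rho(\bar u)/2$.*

**Proposition 4.7.** *Prox makes at most $10nJ^3$ queries in expectation. It either finds a witness or returns $x^+$ with*
$$\|\nabla F(x^+)\|^2\le2\mu k^2\,\langle\nabla F(x^+),\,z-x^+\rangle. \tag{4}$$

### 4.5 Learning the Weights

Condition (4) is enough for acceleration, with a potential that depends on neither $k$ nor the weights. A witness therefore costs one call to Prox and no momentum.

**Lemma 4.8.** *Each execution of step 2 of Algorithm 1 multiplies $\Psi=F(x)-F^*+\frac\mu2\|v-x^*\|^2$ by at most $1-\theta$.*

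It remains to count the calls. About $k\ell$ calls make progress. Only components with workload above $k\ell/\sqrt2$ can produce witnesses, and each produces $O(\log n)$ of them. Raising $k$ increases the first count and decreases the second. They balance when $k\ell$ is near $h$.

**Lemma 4.9.** *Algorithm 1 calls Prox at most $51(\mathcal Q/n)\log_2(2n)$ times.*

If the constants are known, fix $k=\lceil2\sum_ic_i/(n\ell)\rceil$ and $m_i=\max\{1,\lceil2c_i/(k\ell)\rceil\}$. Then $N\le2n$, and no witness can occur by Lemma 4.4. The cost falls to $O((n\ell+\sum_ic_i)\log^3n)$. So, up to logarithms, $nh$ is exactly what ignorance of the constants adds.

## 5 Conclusion

Learning the sampling probabilities in finite-sum minimization has a polynomial price in general. That price is $h$ passes over the data, where $h$ is the h-index of the workloads. Sigmoid-VR pays it without any information about the profile.

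Our upper and lower bounds differ by a factor $O(\log^5n)$, which we have not tried to optimize. The lower bound needs high dimension, and the method needs $\mu$. It would be useful to know the complexity in fixed dimension, and whether a single-loop method can attain it. We have not evaluated the method numerically.

# Appendix

## A Preliminary Results

We use two standard facts. First, a convex $L$-smooth function $g$ on $\mathbb R^d$ satisfies (Nesterov, 2004, Theorem 2.1.5)
$$\frac{\|\nabla g(w)-\nabla g(w')\|^2}{2L}\le\mathcal B_g(w|w')\le\frac L2\|w-w'\|^2 . \tag{5}$$
Second, for finite convex $g$, the function $w\mapsto\min_u\{g(u)+\frac L2\|w-u\|^2\}$ is convex and $L$-smooth. Its gradient is $L(w-u)$, where $u$ is the unique minimizer (Moreau, 1965).

**Proof of Lemma 4.3.** Put $\bar y_i=\nabla g_i(\bar u_i)$ and
$$\tilde g_i(w)=\langle\bar y_i,w\rangle+\min_u\Big\{g_i(u)-\langle\bar y_i,u\rangle+\frac{m_i^2}2\|w-u\|^2\Big\}.$$
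The first-order condition of the minimization is $w=T_i(u)$, so $T_i$ is a bijection. By the second fact, $\tilde g_i$ is convex and $m_i^2$-smooth, with gradient $\bar y_i+m_i^2(w-u)=\nabla g_i(u)$. Inequality (2) is (5) with $m_i=Np_i$. ∎

**Proof of Lemma 4.4.** (a) The function $g_i$ is smooth with constant $c_i^2/(k\ell)^2$. Adding the left inequality of (5) to its mirror image shows that (1) holds for every pair if this constant is at most $m_i^2/2$.

(b) By Cauchy–Schwarz, a pair that passes the test satisfies
$$\|\nabla g_i(u)-\nabla g_i(u')\|\le\tfrac12m_i^2\|u-u'\|. \tag{6}$$
In one repetition, $u'-u_i=w^\circ-T_i(u_i)$, and hence $T_i(u')-w^\circ=\{\nabla g_i(u')-\nabla g_i(u_i)\}/m_i^2$. By (6), each passed test halves the distance to the target. ∎

## B Query Lower Bound

Rescale so that $\mu=1$, and sort the profile as $L_{(1)}\ge\dots\ge L_{(n)}\ge4/n$, with workloads $c_{(r)}$.

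### B.1 The Hard Instances

Fix $r\in\{1,\dots,n\}$ and put $\Lambda=L_{(r)}/80$. Define $\gamma>0$ by $\cosh\gamma=1+1/\Lambda$, and let $q=e^{-\gamma}$. Then $\Lambda(1-q)^2=2q$. Moreover, $\gamma\le\sqrt{2/\Lambda}\le13\ell/c_{(r)}$ and $e^\gamma\le2+2/\Lambda\le42n$. Therefore
$$K_r:=\Big\lceil\frac\ell{4\gamma}\Big\rceil\ge\max\Big\{\frac{c_{(r)}}{52},\ \frac\ell{4\log(42n)}\Big\}. \tag{7}$$

Fix an integer $1\le K\le K_r$. Choose $M\ge K$ with $q^{2(M-K+1)}\le1/2$, and put $b=\sum_{j=K}^Mq^{2j}$. Choose $\delta>0$ with
$$M(\Lambda+1)\delta\le\min\Big\{\frac1{2n},\ \frac b{4+8M}\Big\}. \tag{8}$$

Let $v_1,\dots,v_M$ be orthonormal. Put $a_j=v_j-v_{j+1}$ for $j<M$, and $a_M=\sqrt{1-q}\,v_M$. Then $\sum_j\langle a_j,x\rangle^2\le4\|x\|^2$ for all $x$. Let
$$\phi(s)=\Lambda\int_0^s\min\{1,\max\{t,0\}\}\,dt,\qquad\tau(x)=\delta(1+\|x\|^2).$$
The *links* are
$$\psi_0(x)=-\Lambda(1-q)\langle v_1,x\rangle,\qquad\psi_j(x)=\phi\big(\langle a_j,x\rangle-\tau(x)\big)\quad(1\le j\le M).$$
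The threshold $\tau$ grows with $\|x\|$ so that distant queries cannot expose a link. Given *owners* $o_0,\dots,o_{K-1}\in\{1,\dots,n\}$, set $o_j=o_{K-1}$ for $j\ge K$ and define
$$f_i(x)=\frac{\|x\|^2}n+\sum_{j:\,o_j=i}\psi_j(x).$$

**Lemma B.1.** *Every $f_i$ is $(1/n)$-strongly convex. An owner is $L_{(r)}$-smooth, and every other component is $(2/n)$-smooth.*

*Proof.* The gradient of $f_i$ is locally Lipschitz, and $f_i$ is twice differentiable outside finitely many spheres. It suffices to bound the Hessian there. With $s_j=\langle a_j,x\rangle-\tau(x)$ and sums over the links $j\ge1$ owned by $i$, the Hessian is
$$\Big(\frac2n-2\delta\sum_j\phi'(s_j)\Big)I+\sum_j\phi''(s_j)(a_j-2\delta x)(a_j-2\delta x)^\top .$$
Since $0\le\phi'\le\Lambda$, (8) puts the coefficient of $I$ in $[1/n,2/n]$.

Let $A=\{j:s_j>0\}$. Each $j\in A$ has $\langle a_j,x\rangle>\delta\|x\|^2$. Squaring and summing gives $|A|\delta^2\|x\|^2\le4$. For a unit vector $\omega$, it follows that
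$$\sum_{j\in A}\langle a_j-2\delta x,\omega\rangle^2\le8+8|A|\delta^2\|x\|^2\le40 .$$
As $0\le\phi''\le\Lambda$, the Hessian is at most $(2/n+40\Lambda)I\preceq L_{(r)}I$. ∎

**Lemma B.2.** *If $|\langle v_j,x\rangle|\le\tau(x)/2$ for all $j\ge K$, then $x$ is not an $\epsilon$-solution.*

*Proof.* Let $F_0$ be $F$ with $\tau$ replaced by zero. It is $2$-strongly convex, and $F_0-M\Lambda\tau\le F\le F_0$.

Put $x^\circ=\sum_jq^jv_j$. Every $\langle a_j,x^\circ\rangle$ lies in $(0,1)$, where $\phi$ is quadratic. Hence, for every $j$,
$$\langle\nabla F_0(x^\circ),v_j\rangle=q^{j-1}\{2q-\Lambda(1-q)^2\}=0,$$
and $x^\circ$ minimizes $F_0$. The function $t\mapsto F_0(tx^\circ)$ is quadratic on $[0,1]$, vanishes at $0$, and is stationary at $1$. So $F_0(x^\circ)=-\frac12\Lambda(1-q)q=-\Delta$, where $\Delta=q^2/(1-q)$. In particular, $F^*\le-\Delta$.

Let $S=\|x-x^\circ\|^2$. The hypothesis gives $S\ge b-M\tau(x)$. Also $\tau(x)\le\delta(1+2M+2S)$, because $\|x^\circ\|^2\le M$. Strong convexity of $F_0$ and (8) now give
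$$F(x)+\Delta\ge S-M\Lambda\tau(x)\ge\frac S2+\frac b2-M(\Lambda+1)\tau(x)\ge\frac b4 .$$

By the choice of $M$, we have $b\ge q^{2K}/\{4(1-q)\}=q^{2(K-1)}\Delta/4$. Since $K-1<\ell/(4\gamma)$ and $\ell\ge6$,
$$\frac b4\ge\frac{e^{-\ell/2}}{16}\,\Delta>\epsilon\Delta .$$
Thus $F(x)>-(1-\epsilon)\Delta\ge(1-\epsilon)F^*$. As $F(0)=0$, this is the claim. ∎

### B.2 Discovering the Links

**Lemma B.3.** *Let $(v_1,\dots,v_M)$ be a uniformly random orthonormal system. Let the owners be independent of it, and suppose each $o_j$ with $j<K$ is, given the earlier owners, uniform on a set of at least $s$ components. For $d$ large enough, any algorithm returns an $\epsilon$-solution within $Q=\lfloor Ks/16\rfloor$ queries with probability at most $3/10$.*

*Proof.* Fix the algorithm's random seed, and make it output a point after at most $Q$ queries.

We run it against a simulated oracle, in stages $j=0,\dots,K-1$. In stage $j$, a query to a component $i\ne o_j$ is answered as if only the links with index below $j$ existed. A query to $o_j$ is answered as if only the links with index at most $j$ existed, and it ends the stage. The simulation stops when the last stage ends.

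**Step 1: The simulation is unlikely to finish.** Condition on the vectors and on $o_0,\dots,o_{j-1}$. In stage $j$, the algorithm follows a fixed sequence of queries until it meets $o_j$. So the stage ends within $2Q/K$ queries with probability at most $2Q/(Ks)$. If all $K$ stages end, at least $K/2$ of them are this short. By Markov's inequality, this has probability at most $4Q/(Ks)\le1/4$.

**Step 2: The simulation is unlikely to differ from the true oracle.** Condition on the owners. The event that a given query, or the output, is made in stage $j$ is determined by $v_1,\dots,v_j$. So is the point $x$ on that event. Given these vectors, each later $v_{j'}$ is uniform on a unit sphere in a space of dimension at least $d-M$. Since $\tau(x)/2\ge\delta\|x\|$, Chebyshev's inequality gives
$$\Pr\big(|\langle v_{j'},x\rangle|>\tau(x)/2\mid v_1,\dots,v_j\big)\le\frac1{\delta^2(d-M)}.$$
For large $d$, a union bound shows that none of these $(Q+1)M$ events occurs, except with probability $1/20$. In that case, at each query of stage $j$, every link with index above $j$ has zero value and zero gradient. The simulated answers are then the true ones.

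**Step 3: Combine.** With probability at least $7/10$, the simulation does not finish and the conclusion of Step 2 holds. The true run then equals the simulated run, and its output satisfies the hypothesis of Lemma B.2. ∎

### B.3 Proof of Theorem 3.1

Suppose a distribution as in Lemma B.3 is supported on instances with the given profile. Then some instance requires $Ks/48$ queries in expectation. Otherwise, by Markov's inequality, the algorithm would succeed within $Ks/16$ queries with probability above $2/3-1/3>3/10$. We apply this to two distributions, both valid by Lemma B.1.

**Case 1: Known positions.** Fix an assignment of the constants. For any $r$, take $K=K_r$, and draw the owners independently and uniformly from the $r$ components with the largest constants. Here $s=r$, and the bound is $rK_r/48$. By (7), the choice $r=n$ gives $\Omega(n\ell/\log n)$. Since $\sum_ic_i\le(1+\log n)\max_rrc_{(r)}$, the best $r$ gives $\Omega(\sum_ic_i/\log n)$.

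**Case 2: Hidden positions.** Suppose $h\ge1$. Take $r=h$ and $K=\lceil h/52\rceil$. Then $K\le K_h$ by (7), and $K\le\min\{h,n/2\}$. Let the owners be $K$ distinct components in uniformly random order. At most $h$ components have smoothness above $2/n$, and they are $L_{(h)}$-smooth, so the instance has the given profile. We may take $s=n/2$, and the bound is $nK/96=\Omega(nh)$.

The largest of the three bounds is at least a third of their sum. ∎

## C Query Upper Bound

### C.1 One Epoch (Lemma 4.5)

The number of queries is at most $(3NJ+n)J\le7nJ^2$. Write $\rho=\rho(\bar u)$.

We analyze an *ideal epoch* that never stops. Whenever moving $u_j$ toward $w^\circ$ would find a witness, the ideal epoch sets $u_j=T_j^{-1}(w^\circ)$. The conclusion on distances in Lemma 4.4(b) then holds for every move. The ideal and actual epochs agree unless the actual one finds a witness. It therefore suffices to prove that the ideal epoch satisfies (3) with probability at least $3/4$.

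Let $\tilde x$ minimize $\sum_j\tilde g_j(x)+\frac12\|x-z\|^2$. Put $\tilde y_j=\nabla\tilde g_j(\tilde x)$, so that $\tilde x=z-\sum_j\tilde y_j$. Let $D_j(w)=\mathcal B_{\tilde g_j}(w|\tilde x)\ge0$. By Lemma 4.3, $y_j=\nabla\tilde g_j(w_j)$ at all times.

**Step 1: Boundedness.** We have $T_j(\bar u_j)=\bar u_j$. So the gradient of the transformed objective at $\bar x$ is $\sum_j\{\nabla\tilde g_j(\bar x)-\nabla\tilde g_j(\bar u_j)\}$. By strong convexity,
$$\|\bar x-\tilde x\|\le\sum_jm_j^2\|\bar x-\bar u_j\|\le N\rho=R,$$
and thus $\tilde x\in\mathcal C$.

In a given iteration, let $\hat w_j$ and $\hat y_j$ be the values that $w_j$ and $y_j$ would take if $j$ were drawn. They do not depend on the draw, and
$$(m_j+1)\hat w_j=m_jw_j+x'+e_j,\qquad\|e_j\|\le2^{-J}\|x'-w_j\|. \tag{9}$$
Initially $\|w_j-\bar x\|\le R$. If $\|w_j-\bar x\|\le2R$, then $\|e_j\|\le3R\,2^{-J}\le R$, and (9) gives $\|\hat w_j-\bar x\|\le2R$. By induction, these bounds hold in every iteration.

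**Step 2: The variance.** The point $x'$ minimizes the $(N+1)$-strongly convex function
$$\Big\langle\sum_jy_j,\cdot\Big\rangle+\frac12\|\cdot-z\|^2+\frac N2\|\cdot-x\|^2$$
over $\mathcal C$. Compare its values at $x'$ and $\tilde x$, and use $\frac12\|\tilde x-z\|^2-\frac12\|x'-z\|^2\le\langle\sum_j\tilde y_j,x'-\tilde x\rangle$. This gives
$$\frac{N+1}2\|x'-\tilde x\|^2\le\frac N2\|x-\tilde x\|^2-\sum_j\langle y_j-\tilde y_j,\,x'-\tilde x\rangle .$$
Let $x_{\rm new}$ be the next iterate. Expand $\|x_{\rm new}-\tilde x\|^2$, average over the draw, and use $(N+1)p_j\ge m_j$. We obtain
$$\frac{N+1}2\,\mathbb E\|x_{\rm new}-\tilde x\|^2\le\frac N2\|x-\tilde x\|^2-\sum_j\langle\hat y_j-\tilde y_j,\,x'-\tilde x\rangle+\sum_j\frac{\|\hat y_j-y_j\|^2}{2m_j}. \tag{10}$$

**Step 3: The cancellation.** Put $G_j=\hat y_j-\tilde y_j=\nabla D_j(\hat w_j)$. Inequality (2), applied to the pairs $(\tilde x,\hat w_j)$ and $(w_j,\hat w_j)$, gives
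$$\langle G_j,\hat w_j-\tilde x\rangle\ge D_j(\hat w_j)+\frac{\|G_j\|^2}{2m_j^2},$$
$$\langle G_j,\hat w_j-w_j\rangle\ge D_j(\hat w_j)-D_j(w_j)+\frac{\|\hat y_j-y_j\|^2}{2m_j^2}.$$
By (9), $x'-\tilde x=(\hat w_j-\tilde x)+m_j(\hat w_j-w_j)-e_j$. Also $\langle G_j,e_j\rangle\le\|G_j\|^2/(2m_j^2)+m_j^2\|e_j\|^2/2$. Hence
$$\langle G_j,x'-\tilde x\rangle\ge(m_j+1)D_j(\hat w_j)-m_jD_j(w_j)+\frac{\|\hat y_j-y_j\|^2}{2m_j}-\frac{m_j^2\|e_j\|^2}2. \tag{11}$$
When (11) is substituted into (10), the variance terms cancel.

**Step 4: Contraction.** Let $\alpha_j=(m_j+1)/p_j\le2N$ and
$$\Phi=\frac{N+1}2\|x-\tilde x\|^2+\sum_j\alpha_jD_j(w_j).$$
The expected next value of $\alpha_jD_j(w_j)$ is $(m_j+1)D_j(\hat w_j)+(\alpha_j-m_j-1)D_j(w_j)$. With (10), (11) and $\sum_jm_j^2\le N^2$, this yields
$$\mathbb E\,\Phi_{\rm new}\le\frac N2\|x-\tilde x\|^2+\sum_j(\alpha_j-1)D_j(w_j)+\frac92N^2R^24^{-J}\le\Big(1-\frac1{2N}\Big)\Phi+\frac92N^2R^24^{-J}.$$
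Initially $\|x-\tilde x\|\le R$ and $\|w_j-\tilde x\|\le2R$, so (5) gives $\Phi\le5N^3R^2$. After $3NJ$ iterations,
$$\mathbb E\,\Phi\le N^3R^2\big(5e^{-3J/2}+9\cdot4^{-J}\big)\le14N^3R^24^{-J}.$$
By Markov's inequality, $\|x-\tilde x\|\le11NR\,2^{-J}\le R$ with probability at least $3/4$.

**Step 5: The final sweep.** On this event, $\|w_j-x\|\le4R$ before the sweep. After it,
$$\|w_j-\tilde x\|\le(4+11N)R\,2^{-J}\le\beta:=13N^2\rho\,2^{-J}.$$
Then $\|X(u)-\tilde x\|\le\sum_j\|y_j-\tilde y_j\|\le N^2\beta$, so $\|w_j-X(u)\|\le2N^2\beta$. The square root of the left side of (3) is thus at most $2N^3\beta=26N^52^{-J}\rho\le\rho/8$. ∎

### C.2 Recentering (Lemma 4.6)

Write $\rho=\rho(\bar u)$, and put
$$\xi_i=\nabla g_i(u_i)-\nabla g_i(\bar u_i),\qquad\Xi^2=\sum_i\frac{\|\xi_i\|^2}{m_i^2},\qquad r_i=T_i(u_i)-X(u).$$
Then $u_i-X(u)=r_i-\xi_i/m_i^2$ and $X(u)-X(\bar u)=-\sum_i\xi_i$. Consequently,
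$$\sum_i\langle\xi_i,u_i-\bar u_i\rangle=\sum_i\langle\xi_i,r_i\rangle-\Xi^2-\Big\|\sum_i\xi_i\Big\|^2+\sum_i\langle\xi_i,X(\bar u)-\bar u_i\rangle\le\frac98\,\Xi\rho-\Xi^2,$$
by Cauchy–Schwarz and (3). The epoch returned, so every pair $(u_i,\bar u_i)$ passed test (1). The left side is therefore at least $2\Xi^2$, and $\Xi\le3\rho/8$. The triangle inequality gives $\rho(u)\le\rho/8+\Xi\le\rho/2$. ∎

### C.3 The Proximal Step (Proposition 4.7)

By Lemmas 4.5 and 4.6, each epoch finds a witness or is accepted with conditional probability at least $3/4$. A call contains at most $J$ such epochs, so it runs at most $4J/3$ epochs in expectation. The expected number of queries is at most $2n+\frac{28}3nJ^3\le10nJ^3$.

Suppose Prox returns $x^+$. Let $g=\sum_ig_i$ and
$$r=\nabla g(x^+)+x^+-z=\sum_i\{\nabla g_i(x^+)-\nabla g_i(\bar u_i)\}.$$
We have $\rho_0\le N\|\nabla g(z)\|$. Applying (6) to the pairs $(x^+,\bar u_i)$ gives
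$$\|r\|\le\tfrac12N\rho(\bar u)\le\frac{\|\nabla g(z)\|}{512N^3}.$$
Applying it to the pairs $(x^+,z)$ gives
$$\|\nabla g(z)\|\le\|\nabla g(x^+)\|+\tfrac12N^2\|x^+-z\|\le\|r\|+N^2\|x^+-z\|.$$
Together these imply $\|r\|\le\|x^+-z\|$. Squaring gives $\|\nabla g(x^+)\|^2\le2\langle\nabla g(x^+),z-x^+\rangle$. This is (4), since $g=F/(\mu k^2)$. ∎

### C.4 The Outer Loop (Lemmas 4.8 and 4.9)

**Proof of Lemma 4.8.** Put $\zeta=\nabla F(x^+)$ and $v'=(1-\theta)v+\theta x^+$, so that $v_{\rm new}=v'-\theta\zeta/\mu$. We use three facts:

- $\|v'-x^*\|^2\le(1-\theta)\|v-x^*\|^2+\theta\|x^+-x^*\|^2$;
- $v'-x^*=(x^+-x^*)+(1-\theta)(v-x^+)$;
- $\langle\zeta,x^+-x^*\rangle\ge F(x^+)-F^*+\frac\mu2\|x^+-x^*\|^2$.

Expanding the square, they give
$$\frac\mu2\|v_{\rm new}-x^*\|^2\le(1-\theta)\frac\mu2\|v-x^*\|^2-\theta\{F(x^+)-F^*\}-\theta(1-\theta)\langle\zeta,v-x^+\rangle+\frac{\theta^2}{2\mu}\|\zeta\|^2 .$$
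Add $F(x^+)-F^*$ to both sides. Then use $F(x^+)\le F(x)-\langle\zeta,x-x^+\rangle$ and $x+\theta v=(1+\theta)z$ to obtain
$$\Psi_{\rm new}\le(1-\theta)\Psi-(1-\theta^2)\langle\zeta,z-x^+\rangle+\frac{\theta^2}{2\mu}\|\zeta\|^2 .$$
By (4) and $1-\theta^2\ge k^2\theta^2$, the last two terms have a nonpositive sum. ∎

**Proof of Lemma 4.9.** Let $B=\max\{\ell,\ 3\sum_ic_i/n,\ 2(h+1)\}$, so that $B\le3\mathcal Q/n$. By Lemma 4.4(a), any weight above one satisfies $m_i\le3c_i/(k\ell)$ and $c_i>k\ell/\sqrt2$.

Suppose $k\ell\ge B$. Then $\sum_im_i\le n+3\sum_ic_i/(k\ell)\le2n$. Every weight above one also has $c_i>h+1$, and by the definition of $h$ there are at most $h\le k\ell$ such components. So $k$ is never doubled again. It follows that $k\ell\le2B$ throughout.

Each call that returns a point adds $\theta\ge1/(2k)\ge\ell/(4B)$ to $\Theta$. There are therefore at most $4B(\ell+1)/\ell+1\le9B$ such calls.

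Now fix a value of $k$. Until it is doubled, at most $k\ell$ weights exceed one, and each is at most $2n$. So at most $k\ell\log_2(2n)+1\le2k\ell\log_2(2n)$ witnesses occur at this value. Summing over the powers of two with $k\ell\le2B$ gives at most $8B\log_2(2n)$ witnesses. The total number of calls is at most $17B\log_2(2n)\le51(\mathcal Q/n)\log_2(2n)$. ∎

### C.5 Proofs of Theorem 4.1 and Corollary 4.2

**Proof of Theorem 4.1.** Initially $\Psi\le2\{F(0)-F^*\}$, by strong convexity. A call that finds a witness changes neither $x$ nor $v$. By Lemma 4.8, the output satisfies
$$F(x)-F^*\le2e^{-(\ell+1)}\{F(0)-F^*\}\le\epsilon\{F(0)-F^*\}.$$
Lemma 4.9 bounds the number of calls deterministically. Proposition 4.7 bounds the conditional expected cost of each by $10nJ^3$. The product is $O(\mathcal Q\log^4n)$, and in particular the method stops almost surely. ∎

**Proof of Corollary 4.2.** Cauchy–Schwarz gives $\sum_ic_i\le\sqrt{n\kappa}\,\ell$. Also $h^3\le\sum_ic_i^2\le\kappa\ell^2$. So $\mathcal Q\le\mathcal Q_\kappa$, and Theorem 4.1 gives the upper bound.

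For the lower bound, we apply Theorem 3.1 to two profiles. The profile $L_i=\kappa\mu/n$ gives $\Omega((n+\sqrt{n\kappa})\ell/\log n)$. If $\kappa\ell^2\ge n^3$, then $\sqrt{n\kappa}\,\ell\ge n(\kappa\ell^2)^{1/3}$, and we are done.

Otherwise, let $r=\lfloor(\kappa\ell^2/2)^{1/3}\rfloor$, so that $1\le r<n$. Give $r$ components the constant $\kappa\mu/(2r)$ and the others $4\mu/n$. The constants sum to at most $\kappa\mu$, and the first $r$ workloads are at least $r$. Hence $h\ge r$, and Theorem 3.1 gives $\Omega(n\kappa^{1/3}\ell^{2/3})$. ∎
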